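\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\mn{\medskip\noindent}
\def\ep{\varepsilon}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\hE{\hat{\mathbb{E}}}
\def\hP{\hat{\mathbb{P}}}
\def\NN{\mathcal{N}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Voter Model Clusters on Arbitrary Graphs \\ and the Spectral Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Start the voter model with a different opinion at each site. We show that on every graph the size of a size-biased cluster is comparable, with universal constants, to the space-time capacity of one random walk path. It follows that on every unimodular random graph with square integrable degree and spectral dimension $d_s$, the cluster of the root has size $t^{\min(d_s/2,1)+o(1)}$ at time $t$. The density of the dual coalescing random walks decays with the corresponding exponent for the averaged return probability, as predicted in the 1980s for reactions on fractals. On power law trees we find that clusters grow faster than linearly. In the critical dimension we obtain exact asymptotics, which extend the theorems of Sawyer and of Bramson and Griffeath to the supercritical percolation cluster in the plane.
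\end{abstract}

\section{Introduction}

In the voter model each site of a graph repeatedly adopts the opinion of a neighbor. Suppose that all opinions are different at time 0. Two basic quantities are the number $N_t$ of sites that agree with a given site at time $t$, and the probability $\rho(t)$ that a given opinion is still present. The second is also the density of coalescing random walks started from every site.

On $\ZZ^d$ both are well understood. Let $g_t$ be the expected time that a rate one random walk spends at its starting point during $[0,t]$, and let $\Gamma$ have density $xe^{-x}$ on $(0,\infty)$. Sawyer \cite{Saw} and Bramson and Griffeath \cite{BG} proved that in $d\ge2$
\begin{equation}
\frac{g_t}{t}\,N_t \Rightarrow \Gamma \qquad\hbox{and}\qquad \rho(t)\sim \frac{g_t}{t}.
\label{SBG}
\end{equation}
In $d=1$ the same formulas give the correct orders of magnitude.

Huo and Durrett \cite{HD} needed estimates on cluster sizes for their study of the latent voter model on random graphs. They proved upper bounds, and in the 2016 version of their paper they pointed to the lack of translation invariance as the obstacle to extending \eqref{SBG}. Hermon, Li, Yao, and Zhang \cite{HLYZ} later proved analogues of \eqref{SBG} for transient unimodular transitive graphs, and for configuration models and Galton--Watson trees with bounded degrees $\ge3$. They also gave bounds on $\rho(t)$ for general symmetric chains, which match in the transitive case.

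The graphs covered by these limit theorems behave like the complete graph, in that $N_t$ grows linearly. Our subject is what happens in general, in particular when a disordered graph is recurrent or has very large degrees. Physicists have long predicted that if the return probability decays like $t^{-d_s/2}$, then the exponent for coalescence is $\min(d_s/2,1)$, see \cite{MS,Kop}. We will prove this for unimodular random graphs with no assumption on their geometry. The starting point is a result that holds on all graphs.

\subsection{Duality and capacity}

Let $G$ be a connected, locally finite graph with vertex set $V$, conductances $c(x,y)=c(y,x)>0$ on the edges, and weights $\mu(x)\ge1$. The voter at $x$ imitates $y$ at rate $q(x,y)=c(x,y)/\mu(x)$. We write $q(x)=\sum_yq(x,y)$. The main examples have $c\equiv1$:

\mn
(i) the {\it site version}, in which $\mu(x)$ is the degree $d(x)$;

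\mn
(ii) the {\it edge version}, in which $\mu(x)=1$.

\mn
Sets are measured by $\mu$, which is the weighting that the voter model conserves in mean. We always assume

\mn
(A0) the random walk with jump rates $q(x,y)$ does not explode.

\mn
Let $P_x$ be the law of this walk and $p_t(x,y)$ its transition probability, and put
$$
h_t(x,y)=\frac{p_t(x,y)}{\mu(y)},\qquad g_t(x)=\int_0^th_u(x,x)\,du.
$$
The kernel $h_t$ is symmetric and positive semidefinite, and $h_t(x,x)$ is nonincreasing in $t$. All paths are right continuous.

To construct the dual process, draw arrows from $x$ to $y$ at the times of independent Poisson processes with rates $q(x,y)$. Let $X^x_u$ be the walk that starts at $x$ and follows the arrows. Define
$$
\zeta^z_t=\{x: X^x_t=z\},\qquad N_t(x)=\mu\{y:X^y_t=X^x_t\},\qquad \xi_t=\{X^x_t:x\in V\}.
$$
By duality, $\zeta^z_t$ is the set of voters who hold the initial opinion of $z$ at time $t$, $N_t(x)$ is the size of the cluster of $x$, and $\xi_t$ is the set of surviving opinions.

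Let $\nu=\sum_y\mu(y)P_y$ be the stationary measure on paths. The {\it capacity} of a path $\gamma$ on a set of times $I$ is
$$
\capa(\gamma,I)=\nu(Y: Y_u=\gamma_u\hbox{ for some }u\in I).
$$
Fix $t$ and $z$. Since $E\mu(\zeta^z_t)=\mu(z)$, we can define a probability measure $Q_z$ by biasing the arrows by $\mu(\zeta^z_t)/\mu(z)$ and then choosing a voter $x\in\zeta^z_t$ with probability proportional to $\mu(x)$. Under $Q_z$ let
$$
N=\mu(\zeta^z_t),\qquad X=X^x,\qquad R=\capa(X,[0,t]).
$$
The path $X$ has law $\nu(\,\cdot\mid Y_t=z)$. By reversibility, $R$ is distributed as the capacity of an ordinary random walk started at $z$.

\begin{theorem}\label{univ}
For every graph, every $z\in V$, and all $t,m,L>0$,
$$
Q_z(R\le m,\ N>Lm)\le \frac1L\qquad\hbox{and}\qquad Q_z(N\le m,\ R>Lm)\le\frac{6}{\sqrt L}.
$$
\end{theorem}

The first bound is Markov's inequality, so the content is in the second. Together they show that along any sequence of graphs, vertices and times, and for any constants $m_n$, $\log(N/m_n)$ is tight if and only if $\log(R/m_n)$ is. A question about infinitely many interacting walks is thus reduced to one about a single path.

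\subsection{Random graphs}

A random rooted graph $(G,o)$, with its conductances and weights, is {\it unimodular} if it satisfies the mass transport principle
$$
\EE\sum_xF(G,o,x)=\EE\sum_xF(G,x,o)
$$
for all $F\ge0$ that are invariant under isomorphisms. Examples are finite graphs with a uniform root, their local limits, and clusters of translation invariant percolation models. The principle remains valid when $G$ is decorated with the arrows, or with other randomness that does not refer to the root. See \cite{AL}. For random graphs we assume

\mn
(A1) $(G,o)$ is unimodular and $\bar\mu=\EE\mu(o)<\infty$.

\mn
Some statements will also need

\mn
(A2) $\EE[\mu(o)^2(1+q(o))]<\infty$.

\mn
This says that the degree has finite mean in the edge version, and finite second moment in the site version.

Let $\hP$ be $\PP$ biased by $\mu(o)/\bar\mu$. Under $\hP$ the graph seen from the walk is stationary and reversible. The two measures are equivalent, so they give the same notions of tightness and convergence in probability. Write $N_t=N_t(o)$ and $R_t=\capa(X^o,[0,t])$. Transporting mass from $x$ to $X^x_t$ gives, for $\Phi\ge0$,
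\begin{equation}
\hE\,\Phi(N_t,R_t)=\hE\,Q_o[\Phi(N,R)].
\label{transfer}
\end{equation}
Hence Theorem \ref{univ} holds for $(N_t,R_t)$ under $\hP$. Special cases of \eqref{transfer} are
\begin{equation}
\EE[\Phi(\mu(\zeta^o_t));\zeta^o_t\ne\emptyset]=\bar\mu\,\hE\frac{\Phi(N_t)}{N_t},\qquad
\rho(t):=\PP(o\in\xi_t)=\bar\mu\,\hE\frac1{N_t}.
\label{sizebias}
\end{equation}
We say that $Z_t\asymp b_t$ in probability if $\{\log(Z_t/b_t):t\ge1\}$ is tight.

\begin{theorem}\label{spec}
(a) Let $0\le\beta\le1$, and if $\beta=1$ assume (A2). If $g_t(o)=t^{1-\beta+o(1)}$ in probability, then $N_t=t^{\beta+o(1)}$ in probability.

\mn
(b) If $\beta<1$ and $g_t(o)\asymp t^{1-\beta}$ in probability, then $N_t\asymp t^\beta$ in probability.
\end{theorem}

If $G$ has almost sure spectral dimension $d_s$, the hypothesis of (a) holds with $\beta=\min(d_s/2,1)$. For the site version, known values of $d_s$ give the following.
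\begin{center}
\begin{tabular}{lcc}
graph & $d_s$ & $N_t$\\ \hline
uniform spanning tree of $\ZZ^2$ \cite{BM} & $16/13$ & $t^{8/13+o(1)}$\\
incipient infinite cluster, spread out, $d>6$ \cite{KN} & $4/3$ & $t^{2/3+o(1)}$\\
uniform infinite planar triangulation \cite{GM} & $2$ & $t^{1+o(1)}$
\end{tabular}
\end{center}
(The second graph is unimodular because it is a limit of size-biased finite clusters \cite{HJ}. The usual law of the third plays the role of $\hP$.)

When (A2) fails the exponent can be larger than 1. Consider the local limit of the configuration model with degree distribution $D$. This is the Galton--Watson tree in which the root has degree $D$ and the other vertices have size-biased degrees.

\begin{theorem}\label{hubs}
Suppose $D\ge3$, and $x^\alpha\PP(D>x)$ is bounded away from $0$ and $\infty$ for $x\ge1$, where $1<\alpha<2$. Then in the site version $N_t\asymp t^{1/(\alpha-1)}$ in probability.
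\end{theorem}

\noindent
This agrees with the exponent found heuristically in \cite{CBP} for the reciprocal of the density.

\subsection{Density of coalescing random walks}

By \eqref{sizebias}, $\rho(t)$ is sensitive to rare small clusters, so it needs a separate argument. Let
$$
k_t(z)=\sup_xp_t(x,z),\quad K_t(z)=\int_0^tk_u(z)\,du,\quad \kappa(t)=\EE k_t(o),\quad r(t)=\EE p_t(o,o),
$$
and let $\bar\kappa(t)$ and $\bar r(t)$ be the averages of $\kappa$ and $r$ over $[0,t]$.

\begin{theorem}\label{dens}
For all $t>0$,
$$
\kappa(t)\le\rho(t)\le32\,\bar\kappa(t)\qquad\hbox{and}\qquad
r(t)\le\rho(t)\le128\,\bar r(t)\log_2\frac{8\bar\mu}{\bar r(t)}.
$$
If (A2) holds and $r(t)=t^{-d_s/2+o(1)}$, then $\rho(t)=t^{-\min(d_s/2,1)+o(1)}$.
\end{theorem}

For example, the averaged estimates in \cite{BM} give $\rho(t)=t^{-8/13+o(1)}$ on the uniform spanning tree of $\ZZ^2$. Whenever $\kappa(t)$ is of order $t^{-\beta}$ with $\beta<1$, the first pair of bounds determines $\rho(t)$ up to a constant factor.

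\begin{remark}
Here the averaged spectral dimension cannot be replaced by the almost sure one. Take $\mu\equiv1$ and i.i.d.\ conductances on $\ZZ^3$ with $\PP(c\le x)=x^{1/12}$ on $[0,1]$. The walk is transient by \cite{GKZ}, so $N_t=t^{1+o(1)}$. However, $\rho(t)\ge\EE e^{-tq(o)}\ge e^{-6}t^{-1/2}$ for $t\ge1$.
\end{remark}

\subsection{The critical dimension}

On graphs that are only just recurrent, both parts of \eqref{SBG} hold exactly. Let $\ell(t)=\hE g_t(o)$ and suppose that

\mn
(A3) $\mu$ and $q$ are bounded, $\ell$ is slowly varying with $\ell(t)\to\infty$, and for each $\ep>0$
$$
\PP\big(g_t(o)<(1-\ep)\ell(t)\big)=o(1/\ell(t)).
$$

\begin{theorem}\label{crit}
If (A3) holds then $N_t\,\ell(t)/t\Rightarrow\Gamma$ under $\hP$. If in addition $\{K_t(o)/\ell(t):t\ge1\}$ is uniformly integrable, then
$$
\rho(t)\sim\bar r(t)=\bar\mu\,\ell(t)/t.
$$
\end{theorem}

\begin{theorem}\label{perc}
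Consider the edge version on the infinite cluster of bond percolation on $\ZZ^2$ with $p>1/2$, conditioned to contain the origin. Let $\theta_p$ be the density of the cluster, let $\sigma^2$ be the limiting variance per unit time of each coordinate of the walk, and put $c_p=1/(2\pi\sigma^2\theta_p)$. Then
$$
\frac{c_p\log t}{t}\,N_t\Rightarrow\Gamma\qquad\hbox{and}\qquad\rho(t)\sim\frac{c_p\log t}{t}.
$$
\end{theorem}

Theorem \ref{univ} is proved in Section 2, Theorems \ref{spec} and \ref{hubs} in Section 3, Theorem \ref{dens} in Section 4, and the last two in Section 5. We do not identify limit distributions when $d_s<2$ or in Theorem \ref{hubs}. Throughout, ``with high probability'' refers to $t\to\infty$.

Several of our tools have been used before. The capacity of a path appears in the study of moving traps \cite{DGRS}. Mass transport was applied to collisions of two walks by Hutchcroft and Peres \cite{HP}, and to the lower bound $\rho(t)\ge c/t$ by Foxall, Hutchcroft, and Junge \cite{FHJ}. Lemma \ref{renew} is a disjoint occurrence bound, in the spirit of those used for coalescing walks by van den Berg and Kesten \cite{BK}. The plan of reducing the density by a fixed factor in each of a sequence of time intervals, and then combining the bound with Sawyer's limit, comes from \cite{BG}. Replacing coalescence by killing among independent walks is a standard device, see Oliveira \cite{Oli}. Section 5.2 is a collision tree argument of the kind familiar from kinetic theory, see Sznitman \cite{Szn}. For the different problem of the time to reach consensus on a finite graph, see \cite{Oli} and the recent paper \cite{KPT}.

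\section{Proof of Theorem \ref{univ}}

The idea is as follows. If the ancestral line $X$ has large capacity and its cluster is small, then the walks that would have hit $X$ must have been gathered into large clusters beforehand. But at the place and time of a meeting, the past of $X$ has the same law as the past of the other walk. So it is unlikely that $X$ is in a small cluster while the others are in large ones.

\subsection{Conditioning on one ancestral line}

For a fixed path $\gamma$ and $u\le t$, let
$$
M(\gamma,u)=\mu\{y:X^y_v=\gamma_v\hbox{ for some }v\le u\},\qquad S(\gamma,u)=Ee^{-M(\gamma,u)/m}.
$$
Then $EM(\gamma,t)=\capa(\gamma,[0,t])$. The function $S(\gamma,u)$ is nonincreasing in $u$ and depends only on $\gamma$ up to time $u$.

Conditioning on $X^x=\gamma$ affects only the arrows that leave the space-time path $\gamma$. No other walk uses those arrows before it joins $\gamma$. Therefore
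\begin{equation}
\hbox{given $X^x=\gamma$, the variable $N_u(x)$ has the law of $M(\gamma,u)$.}
\label{spine}
\end{equation}
In particular
\begin{equation}
Q_z[N\mid X]=R,\qquad Q_z[e^{-N/m}\mid X]=S(X,t).
\label{condl}
\end{equation}
The first identity and Markov's inequality prove the first bound in Theorem \ref{univ}.

\begin{lemma}\label{renew}
Fix $\gamma$, and let $\tau$ be the first time that $Y$ meets $\gamma$. Then
$$
S(\gamma,t)\le\left(1+\frac1m\int_{\{\tau\le t\}}S(Y,\tau)\,\nu(dY)\right)^{-1}.
$$
\end{lemma}

\begin{proof}
Mark each site $y$ independently with probability $1-e^{-\mu(y)/m}$. Then $S=S(\gamma,t)$ is the probability that no walk from a marked site meets $\gamma$ by time $t$. We may suppose $S>0$.

Examine the sites in a fixed order. When a site is found to be marked, reveal its walk until time $t$, or until it runs into $\gamma$ or into a piece of trajectory revealed earlier. Call the site a success if its walk is stopped by $\gamma$, and let $Z$ be the number of successes.

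Suppose that finitely many sites have been examined. If we resample the marks and arrows revealed so far, we obtain a copy of the whole system that is independent of what we have seen. A later success uses only unrevealed marks and arrows, so it gives a marked walk that meets $\gamma$ in the copy. The conditional probability of a further success is therefore at most $1-S$. It follows that $P(Z\ge j)\le(1-S)^j$, and $EZ\le S^{-1}-1$.

On the other hand, $y$ is certainly a success if it is marked, its walk meets $\gamma$ at a time $\tau\le t$, and no other marked walk has coalesced with it by time $\tau$. By \eqref{spine} this has probability
$$
(1-e^{-\mu(y)/m})\,e^{\mu(y)/m}\,E_y[S(Y,\tau);\tau\le t]\ \ge\ \frac{\mu(y)}m\,E_y[S(Y,\tau);\tau\le t].
$$
Summing over $y$ and comparing the two bounds on $EZ$ proves the lemma.
\end{proof}

\subsection{Two last exit decompositions}

Define
$$
\phi(y,u)=\frac1{\mu(y)}\int_{\{Y_u=y\}}S(Y,u)\,\nu(dY).
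$$
Under $\nu$ the past and the future are conditionally independent given $Y_u$. So if an event $B$ depends only on $(Y_v)_{v\ge u}$, then
\begin{equation}
\int_BS(Y,u)\,d\nu=\int_B\phi(Y_u,u)\,d\nu.
\label{past}
\end{equation}
Fix $\ep>0$ and a finite set $F\subset[0,t]$. Let $\Omega$ be the set of paths with $\phi(\gamma_u,u)>\ep$ for all $u\in F$.

Suppose first that $\gamma\in\Omega$. Let $\sigma$ be the last time in $F$ at which $Y$ meets $\gamma$, if there is one. Since $\tau\le\sigma$, \eqref{past} gives
$$
\int_{\{\tau\le t\}}S(Y,\tau)\,d\nu\ \ge\ \sum_{u\in F}\int_{\{\sigma=u\}}S(Y,u)\,d\nu
=\sum_{u\in F}\phi(\gamma_u,u)\,\nu(\sigma=u)\ \ge\ \ep\capa(\gamma,F).
$$
By Lemma \ref{renew}, if $\gamma\in\Omega$ and $\capa(\gamma,F)>Lm$, then $S(\gamma,t)\le1/(\ep L)$.

When $X\notin\Omega$, let $\sigma'$ be the last time $u\in F$ with $\phi(X_u,u)\le\ep$. The law of $X$ is $\nu(\,\cdot\mid Y_t=z)$, so \eqref{past} applies again:
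$$
Q_z[S(X,t);X\notin\Omega]\le\sum_{u\in F}Q_z[S(X,u);\sigma'=u]=\sum_{u\in F}Q_z[\phi(X_u,u);\sigma'=u]\le\ep.
$$
Adding the two cases and using \eqref{condl},
$$
e^{-1}Q_z\big(N\le m,\ \capa(X,F)>Lm\big)\le\ep+\frac1{\ep L}.
$$
Now let $F$ increase to a dense subset of $[0,t]$ that contains $t$. By right continuity, $\capa(X,F)\uparrow R$. Taking $\ep=L^{-1/2}$ and noting that $2e<6$ completes the proof. \qed

\section{Proofs of Theorems \ref{spec} and \ref{hubs}}

\subsection{Bounds on the capacity}

In this subsection $X=X^o$. Fix $t$ and let
$$
U_u=\int_0^th_v(X_u,X_{u+v})\,dv.
$$
This process is stationary under $\hP$, and
\begin{equation}
E_oU_0=\int_0^th_{2v}(o,o)\,dv=\tfrac12g_{2t}(o)\le g_t(o).
\label{meanU}
\end{equation}

\begin{lemma}\label{lower}
If $b>0$ and $0<\delta<1$, then $\hP(R_t<(1-\delta)t/b)\le\delta^{-1}\hP(U_0>b)$.
\end{lemma}

\begin{proof}
Fix $X$. Let $I=\{u\le t:U_u\le b\}$ and $\tau=\inf\{u\in I:Y_u=X_u\}$. By bounded convergence $U_u$ is right continuous. Thus on $\{\tau\le t\}$ we have $\tau\in I$ and $Y_\tau=X_\tau$. The strong Markov property of $Y$ gives
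$$
|I|=\int\nu(dY)\int_I\frac{1\{Y_u=X_u\}}{\mu(X_u)}\,du\le\int_{\{\tau\le t\}}U_\tau\,d\nu\le bR_t.
$$
Since $\hE(t-|I|)=t\,\hP(U_0>b)$, the result follows from Markov's inequality.
\end{proof}

\begin{lemma}\label{crude}
Let $B\subset V$ be determined by $G$ without reference to the root, and let $\tau$ be the first time that $Y$ meets $X$. Then
$$
\hE\,\nu(\tau\le t,\ X_\tau\in B)\le\hE[\mu(o)(1+2tq(o));\,o\in B].
$$
In particular, under (A2), $\hE N_t=\hE R_t\le C(1+t)$.
\end{lemma}

\begin{proof}
A meeting at $z$ can begin in three ways: both paths start at $z$, $Y$ jumps to $z$ while $X$ is there, or $X$ jumps to $z$ while $Y$ is there. The first contributes $\hE[\mu(o);o\in B]$. Under $\nu$, jumps into $z$ occur at rate $\mu(z)q(z)$, so the second contributes at most $t\,\hE[\mu(o)q(o);o\in B]$. The third contributes at most $t\,\hE\sum_{z\in B}q(o,z)\mu(z)$, which is the same number by mass transport.
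\end{proof}

\subsection{Clusters on recurrent graphs}

\begin{lemma}\label{confine}
On any graph, for all $z\in V$ and $t,T,m>0$,
$$
Q_z(N>m)\le2e\,\frac{g_t(z)+T/m}{g_T(z)}.
$$
\end{lemma}

\begin{proof}
Let $\psi(y)=\int_0^\infty e^{-u/T}h_u(y,z)\,du$. Then $\psi(z)\ge g_T(z)/e$ and $\sum_y\mu(y)\psi(y)=T$. Stopping the walk when it hits $z$ shows that $\psi(y)\le\psi(z)$. Let $B=\{y:\psi(y)\ge\psi(z)/2\}$, so that $\mu(B)\le2T/\psi(z)$.

Under $Q_z$ the chosen voter $x$ has distribution $p_t(z,\cdot)$. Hence
$$
Q_z[\psi(x)]=\int_0^\infty e^{-u/T}h_{t+u}(z,z)\,du\ge\psi(z)-g_t(z).
$$
Markov's inequality for $\psi(z)-\psi(x)$ gives $Q_z(x\notin B)\le2g_t(z)/\psi(z)$. Finally, since $E\mu(\zeta^z_t)=\mu(z)$,
$$
Q_z(x\in B,\ N>m)\le\frac{\mu(B)}{\mu(z)}\,P(\mu(\zeta^z_t)>m)\le\frac{\mu(B)}m.
$$
Adding the last two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
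Lemma \ref{lower} with $\delta=1/2$, \eqref{meanU}, and Theorem \ref{univ} imply
\begin{equation}
\hP\left(N_t\le\frac{t}{3bL}\right)\le\frac6{\sqrt L}+2\,\hE\min\left(1,\frac{g_t(o)}b\right).
\label{Nlow}
\end{equation}
For the lower bound in (a) take $b=t^{1-\beta+\ep}$ and $L=t^\ep$. When $\beta=1$ the upper bound follows from Lemma \ref{crude}. When $\beta<1$, use Lemma \ref{confine} with $z=o$, $T=t^{1+\ep}$ and $m=t^{\beta+\ep}$. Its right side is $t^{-\ep(1-\beta)+o(1)}$ in probability, so $\hP(N_t>m)\to0$ by \eqref{transfer} and bounded convergence.

For (b), take $b=Lt^{1-\beta}$ in \eqref{Nlow}, and take $T=Lt$, $m=Lt^\beta$ in Lemma \ref{confine}. The right side of \eqref{Nlow} tends to 0 as $L\to\infty$, uniformly in $t\ge1$. The bound in Lemma \ref{confine} is $L^{\beta-1}$ times a random variable that is tight over $t,L\ge1$. This gives the desired tightness.
\end{proof}

\subsection{Power law trees}

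\begin{proof}[Proof of Theorem \ref{hubs}]
Let $m=t^{1/(\alpha-1)}$. By Theorem \ref{univ} it is enough to show that $R_t\asymp m$ in probability. Under $\hP$, the degrees of the successive new vertices visited by $X$ are i.i.d.\ copies of the size-biased variable $\hat D$, and $\hP(\hat D>x)$ is of order $x^{1-\alpha}$.

Each jump increases the distance from the root with probability $\ge2/3$, so with high probability $X$ visits at least $t/4$ vertices by time $t$. Since $R_t\ge\max_{u\le t}\mu(X_u)$,
$$
\hP(R_t\le m/L)\le\exp(-cL^{\alpha-1})+o(1).
$$
For the other direction let $B=\{x:d(x)\le Lm\}$ and $t\ge1$. By stationarity, the probability that $X$ visits $B^c$ by time $t$ is at most $(1+t)\hP(\hat D>Lm)\le CL^{1-\alpha}$. If it does not, every meeting takes place in $B$. By Lemma \ref{crude}, the expectation of $R_t$ on that event is at most
$$
(1+2t)\,\hE[\hat D;\hat D\le Lm]\le Ct(Lm)^{2-\alpha}=CL^{2-\alpha}m.
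$$
Thus $\hP(R_t>Lm)\le CL^{1-\alpha}$, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{dens}}

\subsection{Independent walkers}

Put finitely many walkers on each site and give them i.i.d.\ labels, uniform on $[0,1]$. Live walkers follow the arrows. Whenever several live walkers share a site, including at time 0, all but the one with the smallest label die. A dead walker continues to move, using a private copy of the arrows. The construction is well defined on any interval $[0,s]$, because the sets $\zeta^z_s$ are finite.

At each moment different walkers use different Poisson processes, and the assignment is determined by the past. So, given the graph, the starting points and the labels, the paths are independent random walks. The live walkers form a system of coalescing random walks. Two walkers that are alive at time $s$ have not met during $[0,s]$.

\subsection{Loss of density in one interval}

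Let $A$ be a random set of sites such that $(G,A,o)$ is unimodular. Start one walker on each site of $A$, with fresh arrows, and run for time $s$. Let $a=\PP(o\in A)$ and let
$$
\Delta=\PP(o\in A\hbox{ and the walker from $o$ is dead at time $s$}).
$$
By mass transport, $a-\Delta$ is the density of the coalescing walks at time $s$. Put $f_u(z)=\sum_{x\in A}p_u(x,z)$. Then $\EE f_u(o)=a$, and $f_u\le\mu$ because $\mu\ge1$.

\begin{lemma}\label{loss}
Let $H_u\subset\{z:f_u(z)>0\}$, $u\le s$, be sets determined measurably by $(G,A)$ without reference to the root. Then
$$
\frac1s\int_0^s\EE[f_u(o);o\in H_u]\,du\le2\Delta+\sqrt{aB},\qquad\hbox{where}\quad
B=\frac2{s^2}\int_0^s\EE[K_s(o);o\in H_u]\,du.
$$
If $J$ is a positive integer and $f_u>2^{-J}\mu$ on $H_u$ for all $u$, the same bound holds with $B=4J\bar r(s)$.
\end{lemma}

\begin{proof}
We weight the collisions so that each walker's total weight is close to the time it spends in $H$, and then observe that the survivors carry at most half of the weight.

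Let $Y^x$ be the path of the walker from $x$. For $x\neq y$ in $A$ put
$$
Z_{xy}=\int_0^s\frac{1\{Y^x_u=Y^y_u\in H_u\}}{f_u(Y^x_u)}\,du,\qquad Z_x=\sum_{y\ne x}Z_{xy},\qquad W_x=\int_0^s1\{Y^x_u\in H_u\}\,du.
$$
Define $Z_{xx}$ in the same way, using an independent copy of $Y^x$ as the second path. Write $\langle F\rangle=\EE[F_o;o\in A]$. By mass transport, the left side of the inequality in the lemma is $\langle W\rangle/s$.

Let $E'$ denote expectation given $(G,A,Y^x)$. The $Z_{xy}$, $y\in A$, are conditionally independent, and $\sum_{y\in A}E'Z_{xy}=W_x$. Hence
$$
E'(Z_x-W_x)^2=(E'Z_{xx})^2+\sum_{y\ne x}\mathrm{var}'(Z_{xy})\le\sum_{y\in A}E'Z_{xy}^2=:V_x.
$$
The weights $Z_{xy}$ are symmetric, and they vanish when $x\ne y$ are both alive at time $s$. By mass transport, $\langle Z1_{\rm live}\rangle\le\langle Z1_{\rm dead}\rangle$. Since $W\le s$,
\begin{equation}
\langle W\rangle\le2\langle W1_{\rm dead}\rangle+\langle|Z-W|\rangle\le2s\Delta+\sqrt{a\langle V\rangle}.
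\label{half}
\end{equation}

It remains to show that $\langle V\rangle\le s^2B$. By the Markov property,
$$
V_x=2\iint_{0<u<v<s}1\{Y^x_u\in H_u,\,Y^x_v\in H_v\}\,\frac{p_{v-u}(Y^x_u,Y^x_v)}{f_v(Y^x_v)}\,du\,dv.
$$
Bound the numerator by $k_{v-u}(Y^x_v)$ and transport mass from $x$ to $Y^x_v$. The density of walkers at time $v$ is $f_v$, which cancels the denominator, so
$$
\langle V\rangle\le2\iint_{0<u<v<s}\EE[k_{v-u}(o);o\in H_v]\,du\,dv\le s^2B.
$$

For the second assertion, split $H_u$ into the sets $H^j_u$, $1\le j\le J$, on which $2^{-j}\mu<f_u\le2^{1-j}\mu$. This splits $Z_{xy}$ into $J$ terms. Use the Cauchy--Schwarz inequality, and this time transport mass from $x$ to $Y^x_u$:
$$
\langle V\rangle\le2J\sum_{j=1}^J\iint_{0<u<v<s}\EE\Big[\sum_{z\in H^j_v}\frac{f_u(o)}{f_v(z)}\,p_{v-u}(o,z)^2;\ o\in H^j_u\Big]du\,dv.
$$
Here $f_u(o)/f_v(z)\le2\mu(o)/\mu(z)$, and
$$
\sum_z\frac{\mu(o)}{\mu(z)}\,p_w(o,z)^2=p_{2w}(o,o)\le p_w(o,o).
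$$
Therefore $\langle V\rangle\le4Js^2\bar r(s)$, as required.
\end{proof}

\subsection{Iteration argument}

Fix $t$. Suppose there are $b>0$ and $0<\delta<1$ such that
\begin{equation}
\rho(u+s)\le(1-\delta)\rho(u)\qquad\hbox{whenever $u\le t$ and $s=b/\rho(u)\le t$.}
\label{step}
\end{equation}
We claim that $\rho(t)\le b/(\delta t)$. If not, then $b/\rho(u)<t$ for all $u\le t$, since $\rho$ is nonincreasing. Let $t_0=0$ and $t_{i+1}=t_i+b/\rho(t_i)$, and let $n$ be the last index with $t_n\le t$. Summing a geometric series gives the contradiction
$$
t<t_{n+1}=\sum_{i\le n}\frac b{\rho(t_i)}\le\frac b{\delta\rho(t_n)}\le\frac b{\delta\rho(t)}<t.
$$

To check \eqref{step} we use Lemma \ref{loss} with $A=\xi_u$, so that $a=\rho(u)$ and $\Delta=\rho(u)-\rho(u+s)$.

First take $H_v=\{f_v>0\}$ and $b=8t\bar\kappa(t)$. Then $B\le2\bar\kappa(s)\le2t\bar\kappa(t)/s=a/4$. The lemma gives $a\le2\Delta+a/2$, which is \eqref{step} with $\delta=1/4$. Hence $\rho(t)\le32\bar\kappa(t)$.

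For the second upper bound we may suppose that $\rho(t)\ge\bar r(t)$. Take
$$
J=\lceil\log_2(4\bar\mu/\bar r(t))\rceil,\qquad H_v=\{f_v>2^{-J}\mu\},\qquad b=16Jt\bar r(t).
$$
Then $\EE[f_v(o);o\notin H_v]\le2^{-J}\bar\mu\le a/4$ and $4J\bar r(s)\le a/4$. The lemma gives $3a/4\le2\Delta+a/2$, which is \eqref{step} with $\delta=1/8$. Hence $\rho(t)\le128J\bar r(t)$.

The lower bounds hold because $P(o\in\xi_t\mid G)\ge p_t(x,o)$ for every $x$. Under (A2) we also have $\rho(t)\ge\bar\mu/\hE N_t\ge c/(1+t)$, by \eqref{sizebias}, Jensen's inequality and Lemma \ref{crude}. If $r(t)=t^{-d_s/2+o(1)}$ then $\bar r(t)=t^{-\min(d_s/2,1)+o(1)}$, and the last assertion of the theorem follows. \qed

\section{Proofs of Theorems \ref{crit} and \ref{perc}}

In Sections 5.1--5.4 we assume (A3) and write $\ell=\ell(t)$, $m=t/\ell$. The variable $g_t(o)/\ell$ has mean 1 under $\hP$, and by (A3) its lower deviations have vanishing probability. Thus
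\begin{equation}
g_t(o)/\ell(t)\to1\quad\hbox{in $L^1(\hP)$.}
\label{gL1}
\end{equation}
For fixed $\delta>0$ we have
$$
\hE h_{\delta t}(o,X_{\delta t})=\hE h_{2\delta t}(o,o)\le\frac{\ell(2\delta t)-\ell(\delta t)}{\delta t},
$$
so slow variation implies
\begin{equation}
m\,h_{\delta t}(o,X_{\delta t})\to0\quad\hbox{in probability.}
\label{spread}
\end{equation}

\subsection{A law of large numbers for the capacity}

\begin{lemma}\label{LLN}
$R_t/m\to2$ in $L^1(\hP)$.
\end{lemma}

\begin{proof}
It is enough to show that $\limsup\hE R_t/m\le2$, and that $R_t\ge(2-\ep)m$ with high probability for each $\ep>0$.

Let $\tau$ be the first time that $Y$ meets $X$. The strong Markov property of the pair $(X,Y)$ gives
$$
(1+\ep)t=\hE\int\nu(dY)\int_0^{(1+\ep)t}\frac{1\{Y_u=X_u\}}{\mu(X_u)}\,du\ge\frac12\,\hE\int_{\{\tau\le t\}}g_{2\ep t}(X_\tau)\,d\nu.
$$
By Lemma \ref{crude} and (A3), first meetings at sites with $g_{2\ep t}<(1-\ep)\ell(2\ep t)$ contribute $o(m)$ to $\hE R_t$. Hence
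$$
\hE R_t\le\frac{2(1+\ep)t}{(1-\ep)\ell(2\ep t)}+o(m),
$$
which proves the first claim.

By Lemma \ref{lower}, the second claim will follow if $U_0/\ell\to1/2$ in probability. Let $H=\{x:g_{2t}(x)\le2\ell\}$ and
$$
U'=1_H(o)\int_0^th_v(o,X_v)1_H(X_v)\,dv.
$$
Reversibility, \eqref{meanU} and \eqref{gL1} give $\hE(U_0-U')\le\hE[g_{2t}(o);o\notin H]=o(\ell)$. In particular $\hE U'\sim\ell/2$. By the Markov property,
$$
\hE(U')^2\le2\iint_{0<u<v<t}\hE\big[1_H(o)1_H(X_u)\,h_u(o,X_u)\,h_{2v-u}(o,X_u)\big]\,du\,dv.
$$
Apply $h_w(x,y)\le(h_w(x,x)+h_w(y,y))/2$ to the last factor. By reversibility the two resulting terms are equal. Writing $g_u=g_u(o)$ and $\omega=\sup_{u\le t}(g_{2u}-g_u)$, we obtain
$$
\hE(U')^2\le\hE\Big[\int_0^th_{2u}(o,o)(g_{2t}-g_u)\,du;\ o\in H\Big]
\le\hE\Big[\frac{g_{2t}^2}4+\frac{g_{2t}\,\omega}2;\ o\in H\Big].
$$

To bound $\omega$, fix $J$ and choose $u_j$ with $\ell(u_j)=j\ell(2t)/J$ for $0\le j\le J$. Then $u_1\to\infty$, and slow variation forces $u_{j+1}\ge2u_j$ for large $t$. So each $[u,2u]$ with $u\le t$ is contained in some $[u_j,u_{j+2}]$. By \eqref{gL1}, $\omega\le3\ell/J$ with high probability. Thus $\omega/\ell\to0$ in probability.

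On $\{o\in H\}$ we have $\omega\le g_{2t}\le2\ell$, so bounded convergence gives $\hE(U')^2\le(1/4+o(1))\ell^2$. Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{The meeting graph is locally a tree}

Fix $\theta>0$. In the construction of Section 4.1, start an independent Poisson number of walkers at each $x$, with mean $\theta\mu(x)/m$. Given $G$, their paths on $[0,t]$ form a Poisson process with intensity $\nu'=\theta\nu/m$. Add one more walker $X$, started at $o$. The {\it meeting graph} has the walkers as its vertices, and joins two of them if their paths meet.

Divide $[0,t]$ into $J$ closed intervals $I_1,\ldots,I_J$ of equal length. Let $\NN_j(Y)$ be the set of paths that meet $Y$ during $I_j$, and let $\NN(Y)=\bigcup_j\NN_j(Y)$. Put $\eta=J^{-3}$. Call a path $Y$ {\it good} if
\begin{itemize}
\item $|\nu'(\NN(Y))-2\theta|\le\eta$, and $|\nu'(\NN_j(Y))-2\theta/J|\le\eta$ for all $j$;
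\item $m\,h_{v-u}(Y_u,Y_v)\le\eta$ whenever $u<v$ are endpoints of the intervals.
\end{itemize}
For fixed $J$, Lemma \ref{LLN}, \eqref{spread} and stationarity show that $X$ is good with high probability. From now on let $J=J(t)\to\infty$ slowly enough for this to remain true. We take $t$ so large that $\eta\le\theta/J$.

Consider the branching process with root $X$ in which the children of $Y$ are a Poisson process with intensity $\nu'$ restricted to $\NN(Y)$.

\begin{lemma}\label{tree}
Fix $n$. With high probability under $\hP$, all individuals in generations $0,\ldots,n$ are good, and no two of them meet unless they are parent and child.
\end{lemma}

\begin{proof}
We use mass transport in the form
\begin{equation}
\hE\int F(X,Y)\,\nu'(dY)=\hE\int F(Y,X)\,\nu'(dY).
\label{MTpath}
\end{equation}
By \eqref{MTpath}, the expected number of individuals in generation $i\ge1$ that are not good, but whose ancestors are all good, is at most
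$$
(3\theta)^{i-1}\,\hE[\theta R_t/m;\ X\hbox{ is not good}].
$$
This tends to 0 by Lemma \ref{LLN}.

Let $T(Y,Y')$ be the indicator that $Y$ and $Y'$ are good and meet. Let $T_j(Y,Y')$ be the indicator that they are good and meet during $I_j$. We compose kernels by integrating against $\nu'$, and put
$$
\|F\|^2=\hE\int F(X,Y)^2\,\nu'(dY).
$$
The kernels $T$ and $T_j$ are symmetric, with row integrals at most $3\theta$ and $3\theta/J$ respectively. These numbers therefore bound their operator norms on $L^2(\nu')$. They also bound $\|T\|^2$ and $\|T_j\|^2$. In particular,
\begin{equation}
\Big\|\sum_{|i-j|\le1}T_iT_j\Big\|\le3J\,(3\theta/J)^{3/2}\to0.
\label{near}
\end{equation}

Now suppose $j\ge i+2$. Let $u$ be the right endpoint of $I_i$ and $v$ the left endpoint of $I_j$. A good path can go from $x$ at time $u$ to $y$ at time $v$ only if $p_{v-u}(x,y)\le\eta\mu(y)/m$. The Markov property at times $u$ and $v$ then shows that, for good $Y$ and $Y'$,
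$$
T_iT_j(Y,Y')\le\frac\eta\theta\,\nu'(\NN_i(Y))\,\nu'(\NN_j(Y'))\le\frac{9\theta\eta}{J^2}.
$$
The same holds for $i\ge j+2$ by symmetry. So $\sum_{|i-j|\ge2}T_iT_j$ is bounded by $9\theta\eta$ and has row integrals at most $9\theta^2$. Its norm therefore tends to 0. Since $T\le\sum_jT_j$, this and \eqref{near} give $\|T^2\|\to0$. Consequently, for each $k\ge3$,
$$
\hE\,T^k(X,X)\le\|T^2\|\,\|T^{k-2}\|\le\|T^2\|\,(3\theta)^{k-5/2}\to0.
$$

Two individuals that meet and are not parent and child close a cycle of some length $k\ge3$ through their last common ancestor. Suppose that ancestor is in generation $i$. By \eqref{MTpath}, the expected number of such configurations of a given shape, made of good paths, is at most $(3\theta)^i\,\hE\,T^k(X,X)$. There are finitely many shapes, so the proof is complete.
\end{proof}

Explore the meeting graph breadth first from $X$. The new neighbors of $Y$ are a Poisson process on the part of $\NN(Y)$ that lies outside $\NN(Y')$ for every $Y'$ explored earlier. We can thus obtain the exploration from the branching process, by deleting any child that meets an individual explored before its parent. On the event in Lemma \ref{tree} nothing is deleted, and the ball of radius $n$ in the meeting graph is the family tree.

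\subsection{Computation of the limit law}

For a good $Y$, the paths that meet $Y$ in more than one interval have $\nu'$-measure at most
$$
\sum_j\nu'(\NN_j(Y))-\nu'(\NN(Y))\le(J+1)\eta.
$$
So those that meet $Y$ in $I_j$ and in no other interval have measure $2\theta/J+O(J^{-2})$.

Let $\mathcal T$ be a Galton--Watson tree with Poisson($2\theta$) offspring, with independent uniform labels in $[0,1]$ on its vertices and independent uniform times in $[0,1]$ on its edges. By the last estimate and Lemma \ref{tree}, we can couple the labeled balls of radius $n$ in the meeting graph and in $\mathcal T$ so that, with high probability, they agree and the two ends of an edge with time $u$ meet only in the interval that contains $ut$. Since $J\to\infty$, with high probability different edges are assigned different intervals. The meetings then occur in the order given by the edge times.

A walker can be killed only by a live neighbor with a smaller label. We apply the same rule on $\mathcal T$, at the edge times. The expected number of paths of length $n$ from the root of $\mathcal T$ along which the labels decrease is $(2\theta)^n/(n+1)!$. If there is no such path and the coupling succeeds, induction up the tree shows that $X$ has the same fate as the root of $\mathcal T$. Letting $t\to\infty$ and then $n\to\infty$, we conclude that the survival probability of $X$ converges to that of the root.

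Let $s(a,u)$ be the probability that the root of $\mathcal T$ survives to time $u$, given that its label is $a$. Its children are a Poisson process in label and time, so
$$
s(a,u)=\exp\left(-2\theta\int_0^a\!\int_0^us(b,v)\,dv\,db\right).
$$
By Gronwall's inequality this has only one solution with values in $[0,1]$. Substitution shows that it is $s(a,u)=(1+\theta au)^{-2}$. Hence
$$
\hP(X\hbox{ is alive at time }t)\to\int_0^1\frac{da}{(1+\theta a)^2}=\frac1{1+\theta}.
$$

By mass transport and the Palm formula for Poisson processes, the density of live walkers at time $t$ in the system without the extra walker is $(\theta\bar\mu/m)\,\hP(X\hbox{ is alive at time }t)$. By duality and \eqref{sizebias}, it is also equal to
$$
\EE\big[1-e^{-\theta\mu(\zeta^o_t)/m}\big]=\bar\mu\,\hE\frac{1-e^{-\theta N_t/m}}{N_t}
=\frac{\bar\mu}m\int_0^\theta\hE e^{-\lambda N_t/m}\,d\lambda.
$$
So for every $\theta>0$ the last integral converges to $\theta/(1+\theta)=\int_0^\theta(1+\lambda)^{-2}d\lambda$. The integrands are monotone, and it follows that $\hE e^{-\lambda N_t/m}\to(1+\lambda)^{-2}$ for all $\lambda>0$. This proves that $N_t/m\Rightarrow\Gamma$.

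\subsection{Asymptotics for the density}

Since $E(1/\Gamma)=1$, \eqref{sizebias} and Fatou's lemma give $\liminf m\rho(t)\ge\bar\mu$. For the upper bound we will find an early time at which few particles lie in crowded regions.

Fix $0<\ep<1/2$. Uniform integrability and Theorem \ref{dens} give $\rho(\ep t)\le C_\ep/m$. Divide $[\ep t,2\ep t]$ into $n$ intervals of length $s=\ep t/n$. On one of them, say $[t_0,t_0+s]$, the density drops by $\Delta\le C_\ep/(nm)$. Apply Lemma \ref{loss} with
$$
A=\xi_{t_0},\qquad H_u=\{f_u>\theta\mu/m\}.
$$
Markov's inequality gives $\PP(o\in H_u)\le C_\ep/\theta$. Uniform integrability then gives $\EE[K_s(o);o\in H_u]\le\delta(\theta)\ell$, where $\delta(\theta)\to0$ as $\theta\to\infty$ and $\delta$ does not depend on $t$ or $n$. The bound in Lemma \ref{loss} is thus at most
$$
\frac1m\left(\frac{2C_\ep}n+\sqrt{2nC_\ep\,\delta(\theta)/\ep}\right).
$$
Choose $n$ and then $\theta$, independently of $t$, to make this less than $\ep/m$. Then there is a $u\le s$ with
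\begin{equation}
\EE[f_u(o);o\in H_u]\le\ep/m.
\label{crowd}
\end{equation}

Let $\zeta$ be the set of sites from which the arrows lead to $o$ between times $t_0+u$ and $t$. Given $G$, this set is independent of the earlier arrows. It has the law of $\zeta^o_{t'}$, where $t'=t-t_0-u\ge(1-2\ep)t$. The root is occupied at time $t$ exactly when $\xi_{t_0+u}$ meets $\zeta$, and $P(z\in\xi_{t_0+u}\mid G,A)\le f_u(z)$. Hence
$$
\rho(t)\le\EE\min\Big(1,\sum_{z\in\zeta}f_u(z)\Big)\le\EE\min\big(1,\theta\mu(\zeta)/m\big)+\EE\sum_{z\in\zeta\cap H_u}f_u(z).
$$
By mass transport, the last term is the left side of \eqref{crowd}. Using \eqref{sizebias} and the fact that $N_t$ is nondecreasing in $t$,
$$
m\rho(t)\le\bar\mu\,\hE\min\big(m/N_{(1-2\ep)t},\ \theta\big)+\ep.
$$
The limit law now gives $\limsup m\rho(t)\le\bar\mu/(1-2\ep)+\ep$. Letting $\ep\to0$ completes the proof of Theorem \ref{crit}. \qed

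\subsection{The planar percolation cluster}

Here $\mu\equiv1$, $q\le4$ and $\hP=\PP$. We use Theorem 1 of Dario and Gu \cite{DG}, with $d=2$ and $\delta=1/4$. It provides a random variable $T_0\ge1$ with a stretched exponential tail such that, for every $x$ in the cluster and every $u\ge\max(T_0,|x|)$,
$$
\Big|p_u(o,x)-\frac{c_p}u\,e^{-|x|^2/(2\sigma^2u)}\Big|\le Cu^{-5/4}.
$$
To handle $|x|>u$, view the walk as a symmetric nearest neighbor chain with holding, run at rate 4. By the Carne--Varopoulos inequality \cite[Theorem 13.4]{LP}, its $j$-step transition probability from $o$ to $x$ is at most $2e^{-|x|^2/(2j)}$. The probability of more than $8u$ steps by time $u$ is exponentially small. So $p_u(o,x)\le Ce^{-cu}$ when $|x|>u$.

Integrating these bounds, and using $p_u\le1$ for $u\le T_0$, we have for $t\ge1$
$$
|g_t(o)-c_p\log t|\le CT_0,\qquad K_t(o)\le C(T_0+\log t).
$$
The first bound shows that $\ell(t)=c_p\log t+O(1)$. Since $\EE T_0^2<\infty$, it also shows that the probability in (A3) is $O(1/\log^2t)$. The second bound gives the uniform integrability of $K_t(o)/\ell(t)$. Theorem \ref{perc} now follows from Theorem \ref{crit}. \qed

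\end{document}
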